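\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Kb}{\breve{K}}
\newcommand{\Ka}{\overline{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\ex}{\mathrm{ex}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
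\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nrd}{Nrd}

\title[Closed invariant subspaces]{Closed invariant subspaces of sections on the Lubin-Tate tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_m$ be the Lubin-Tate space of height $h\geq 2$ and level $m$ for a $p$-adic field $K$, and let $M^s_m$ be the space of sections on $X_m$ of the $s$-th power of the universal Lie algebra. Sheth proved that $M^s_m$ is dual to a locally analytic representation of the automorphism group $\Gamma$, and found its finite dimensional subrepresentations. We determine all of its closed subrepresentations. For $s\geq 0$ they correspond bijectively to the subrepresentations of a compactly induced smooth representation of the group $G^0\subset GL_h(K)$ of matrices with unit determinant. More generally, the tower defines an exact and fully faithful functor from smooth representations of $G^0$ of countable dimension to locally analytic representations of $\Gamma$, which preserves lattices of subrepresentations. We also settle two questions of Sheth. His results extend to the pullbacks of all locally analytic equivariant bundles on projective space, and the resulting representations are never admissible.
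\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sections of equivariant vector bundles on $p$-adic symmetric spaces and their coverings are a basic source of locally analytic representations in the sense of Schneider and Teitelbaum \cite{ST1}. Once such a representation has been constructed, one wants to know its closed subrepresentations. On Drinfeld's upper half space, Orlik \cite{Or} described a filtration of the sections of homogeneous bundles. In dimension one, Dospinescu and Le Bras \cite{DLB} related the coverings to the $p$-adic Langlands correspondence for $GL_2(\mathbb{Q}_p)$, and Ardakov and Wadsley \cite{AW} proved irreducibility results for the first covering over any $p$-adic field. At the level of equivariant bundles with connection, full faithfulness results are due to Taylor \cite{Ta}.

On the Lubin-Tate side, Kohlhaase studied the deformation ring as a module over the Iwasawa algebra and the spherical Hecke algebra \cite{K1}, and proved local analyticity at level zero over $\mathbb{Q}_p$ \cite{K2}. Sheth \cite{Sh} proved local analyticity at all levels and over all $p$-adic fields, and computed the sum of all finite dimensional subrepresentations. General local analyticity theorems for towers are now available \cite{DRC}. For $GL_2(\mathbb{Q}_p)$, Li, Su and Wu \cite{LSW} recently considered the representation $\tau_c$ obtained by tensoring the compactly supported cohomology of $\Omega^1$ on the tower with an infinite dimensional irreducible smooth representation. They show that $\tau_c$ is infinite dimensional, and that it is admissible in cases of global origin. They leave open whether its endomorphisms are scalars. The purpose of this article is to pass from the finite dimensional subrepresentations to all closed ones, in every height, by a purely local method.

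Let $K$ be a finite extension of $\mathbb{Q}_p$ with valuation ring $\fo$, and let $\Kb$ be its completed maximal unramified extension. Fix a one-dimensional formal $\fo$-module of height $h\geq2$ over the residue field of $\Kb$. Its automorphism group $\Gamma$ is the unit group of the maximal order in the division algebra $B_h$ of invariant $1/h$. The tower $(X_m)_{m\geq0}$ of rigid analytic deformation spaces carries commuting actions of $\Gamma$ and of $G^0=\{g\in GL_h(K)\mid\det g\in\fo^\times\}$, and a period morphism $\Phi$ to $\PP=\PP^{h-1}_{\Kb}$. Put $M^s_m=H^0(X_m,\Phi^*\cO(s))$ and $M^s_\infty=\bigcup_mM^s_m$. Let $G_m\subset G^0$ be the $m$-th congruence subgroup and $\cP_m=\Kb[G^0/G_m]$. Our first main result says that, for $s\geq0$, the map
\[
\sigma\longmapsto\sigma^\perp=\Big\{F\in M^s_m\ \Big|\ \sum a_i\,g_iF=0\text{ whenever }\sum a_i[g_iG_m]\in\sigma\Big\}
\]
is an inclusion reversing bijection
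\[
\{G^0\text{-subrepresentations of }\cP_m\}\longrightarrow\{\text{closed }\Gamma\text{-stable subspaces of }M^s_m\}
\]
(cf.\ Corollary \ref{cor:level}). Thus a section $F'$ is a limit of linear combinations of $\Gamma$-translates of $F$ if and only if every linear relation among the $G^0$-translates of $F$ also holds for $F'$. For $-h<s<0$ the same is true once $\cP_m/\sigma$ is required to have no nonzero $SL_h(K)$-invariants. For $s\leq-h$ there is, in addition, a finite dimensional contribution from de Rham cohomology (cf.\ Theorem \ref{thm:negative}). Sheth's description of the locally finite vectors is the case in which $\sigma$ has finite codimension.

Our second main result is a functorial form of the first. For a smooth representation $\pi$ of $G^0$ of at most countable dimension, the Fr\'echet space
\[
M^s(\pi)=\Hom_{G^0}(\pi,M^s_\infty)
\]
is dual to a locally analytic representation of $\Gamma$, and $M^s(\cP_m)=M^s_m$. For $s\geq0$ we prove that the functor $M^s$ is exact and fully faithful, and that the closed subrepresentations of $M^s(\pi)$ are exactly the spaces $M^s(\pi/\sigma)$ (cf.\ Theorem \ref{thm:main}). No admissibility or finite generation is assumed. In particular, every irreducible $\pi$ gives a nonzero topologically irreducible representation of $\Gamma$, from which $\pi$ can be recovered. The continuous $\Gamma$-endomorphisms of $M^s_m$ are precisely the Hecke operators. The proof has three ingredients.
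\begin{enumerate}[leftmargin=*]
\item[1.] Let $N\subset M^s(\pi)$ be $\Gamma$-stable. A section of weight $s+n$ which satisfies the same linear relations as $N$ can be approximated by combinations of elements of $N$ with polynomial coefficients of degree $n$. The error decreases faster than any exponential in $n$. The argument is modelled on the bumping technique of Andreotti and Grauert \cite{AG}.
\item[2.] Differential operators lead back from weight $s+n$ to weight $s$ at a merely exponential cost. This is a quantitative version of the splitting used by Beilinson and Bernstein \cite{BB} in their localization theorem.
\item[3.] The integral generator of the universal Lie algebra decays exponentially along Hecke orbits. Hence $p$-adic analogues of Poincar\'e series converge in large weight, and they provide enough elements of $M^s(\pi)$.
\end{enumerate}

In the last section we turn to other bundles $\cG$ on $\PP$. The second main result extends to all irreducible homogeneous bundles of dominant weight (cf.\ Theorem \ref{thm:dominant}). The introduction of \cite{Sh} predicts that local analyticity and the description of the locally finite vectors hold for general equivariant $\cG$, and asks whether $(M^s_m)'_b$ is admissible. We prove the prediction, with the necessary and sufficient analyticity condition on $\cG$ (cf.\ Theorem \ref{thm:bundles}). We answer the question in the negative for every $\cG\neq0$ and every $m$ (cf.\ Theorem \ref{thm:nonadm}). The obstruction comes from Hecke operators, as was suspected in \cite{Sh} on the basis of \cite{K1}. We do not classify closed subrepresentations for arbitrary bundles of higher rank, and we do not discuss the admissibility of $M^s(\pi)'_b$ for admissible $\pi$.

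\subsection*{Notation and conventions}
Throughout, $h\geq2$. We write $\varpi$ for a uniformizer of $K$, $q$ for the order of the residue field, $\breve{\fo}$ for the valuation ring of $\Kb$, and $\Ka$ for an algebraic closure of $\Kb$. We normalize $|p|=p^{-1}$ and $\val(\varpi)=1$. The Lie algebra of $\Gamma$ over $K$ is $\fg$, and $\Pi$ is the uniformizer of $B_h$ used in \cite{Sh}. We put $G_0=GL_h(\fo)$ and $G_m=1+\varpi^m\mathrm{Mat}_h(\fo)$ for $m\geq1$. If $g\in G^0$ has elementary divisors $\varpi^{a_1},\dots,\varpi^{a_h}$, we set $\ell(g)=\max_i\max\{a_i,-a_i\}$. Then $\ell(g^{-1})=\ell(g)$ and $\ell(gg')\leq\ell(g)+\ell(g')$, and the sets $\{\ell\leq a\}$ are compact.

$\Rep(G^0)$ is the category of smooth $\Kb$-linear representations of $G^0$ of at most countable dimension. $\cF(\Gamma)$ is the category of nuclear Fr\'echet spaces over $\Kb$ with a $\Gamma$-action whose strong dual is a locally $K$-analytic representation. Its morphisms are the continuous equivariant linear maps. Equivalently, its objects are the continuous modules over the distribution algebra $D(\Gamma)$ on nuclear Fr\'echet spaces (\cite{ST1}, Corollary 3.4). A closed $\Gamma$-stable subspace of such a module is stable under $D(\Gamma)$, hence under $\fg$. The category $\cF(\Gamma)$ is stable under such subspaces and the corresponding quotients, under countable products, and under tensoring with finite dimensional locally $K$-analytic representations.

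\section{The Lubin-Tate tower and its spaces of sections}

We recall the geometry of the tower, prove a decay estimate along the fibres of the period morphism, and introduce the spaces $M^s(\pi)$.

\subsection{The group actions and the period morphism}
Let $R_m$ be the deformation ring with Drinfeld level-$m$-structure, so that $X_m$ is the generic fibre of $\mathrm{Spf}(R_m)$. We have $R_0\cong\breve{\fo}[[u_1,\dots,u_{h-1}]]$, and $X_0$ is the union of the polydiscs $\mathbb{B}_l=\{|u_i|\leq|\varpi|^{1/l}\text{ for all }i\}$, $l\geq1$. Put $\cX=\varprojlim_mX_m(\Ka)$, and let $\cX_l\subset\cX$ be the preimage of $\mathbb{B}_l$. Let $x_0,\dots,x_{h-1}$ be the homogeneous coordinates on $\PP$, called $\varphi_i$ in \cite{Sh}. Let $V_n$ be the space of homogeneous polynomials of degree $n$ in them. We use the following facts; see \cite{GH}, Sections 21--23, \cite{RZ}, Chapter 5, \cite{St1}, Section 2, and, for (T5), \cite{St2}.
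\begin{enumerate}[leftmargin=*,label=(T\arabic*)]
\item The tower has a member $X_J$ for each compact open $J\subset G^0$, with $X_{G_m}=X_m$. For $J'\subset J$ open and normal, $X_{J'}\to X_J$ is a finite \'etale Galois covering with group $J/J'$. In particular, $X_m$ is a smooth Stein space. The period morphisms $\Phi:X_J\to\PP$ are compatible, \'etale and surjective.
\item The action of $\Gamma\times G^0$ on the tower extends to the group of pairs $(b,g)\in B_h^\times\times GL_h(K)$ with $\val(\Nrd b)=\val(\det g)$. The morphism $\Phi$ is equivariant if $(b,g)$ acts on $\PP$ through $b$ and a splitting $B_h\otimes_K\Kb\cong\mathrm{Mat}_h(\Kb)$.
\item A point $z\in\cX$ is a deformation $H_z$ together with a basis of its Tate module $\Lambda_z$. The group $G^0$ acts simply transitively on the fibres of $\Phi:\cX\to\PP(\Ka)$. There is a quasi-isogeny $\psi:H_z\to H_{gz}$ such that the relative position of the lattices $\Lambda_z$ and $\psi^{-1}\Lambda_{gz}$ is given by the elementary divisors of $g$. The universal Lie algebra is identified with $\Phi^*\cO(1)$, and $\mathrm{Lie}(\psi)$ then becomes the identity of the fibre of $\cO(1)$ at $\Phi(z)=\Phi(gz)$.
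\item $\Phi$ maps the Gross-Hopkins fundamental domain, an affinoid $D\subset X_0$, isomorphically onto the polydisc $\{|x_i/x_0|\leq|\varpi|^{1-i/h},\ 1\leq i\leq h-1\}$.
\item $\cO(X_m)$ contains the $m$-th Lubin-Tate extension $\Kb_m$ of $\Kb$, and $X_m$ is geometrically connected over $\Kb_m$. The groups $\Gamma$ and $G^0$ act on $\Kb_m$ through $\Nrd$ and $\det^{-1}$, where $\mathrm{Gal}(\Kb_m/\Kb)=(\fo/\varpi^m)^\times$. In particular, $\Gamma$ permutes the geometric components of $X_m$ over $\Kb$ transitively.
\end{enumerate}
Thus $M^s_\infty$ is a smooth representation of $G^0$ with a commuting action of $\Gamma$, and $(M^s_\infty)^{G_m}=M^s_m$. We call $s$ the \emph{weight}.

\begin{theorem}[Kohlhaase, Sheth]\label{thm:sheth}
The action of $\Gamma$ on $R_m$ is continuous, and $M^s_m$ belongs to $\cF(\Gamma)$ for all $s\in\mathbb{Z}$ and $m\geq0$.
\end{theorem}
\begin{proof}
This is \cite{Sh}, Sections 2.2, 3.3 and 3.4.
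\end{proof}

\subsection{Metrics and overconvergent fundamental domains}
A \emph{polyradius} is a tuple $r=(r_0,\dots,r_{h-1})$ of elements of $|\Ka^\times|$. It defines the norm $\mu_r(y)=\max_i|y_i|/r_i$ on $\Ka^h$. The value of $F\in M^s_\infty$ at $z\in\cX$ is a function $F(z)$, homogeneous of degree $s$, on the nonzero vectors $y$ of the line $\Phi(z)\subset\Ka^h$. We have $(gF)(z)=F(g^{-1}z)$ for $g\in G^0$. Put
\[
|F(z)|_r=|F(z)(y)|\,\mu_r(y)^{-s}.
\]
For $P=\sum a_\alpha x^\alpha\in V_n$ put $\|P\|_r=\max|a_\alpha|r^\alpha$, so that $|P(z)|_r\leq\|P\|_r$. We omit the subscript $r$ when $r$ is
\[
r^\circ=(1,|\varpi|^{1-1/h},|\varpi|^{1-2/h},\dots,|\varpi|^{1/h}).
\]
Fix a formal coordinate on the universal formal module over $R_0$, and let $\delta\in M^1_0$ be the corresponding basis of its Lie algebra. As $\delta$ has no zeros, $|\delta|$ is bounded above and below by positive constants on each $\cX_l$.

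\begin{lemma}\label{lem:decay}
For every $l$ there is a constant $C_l$ such that $|\delta(gz)|\leq C_l|\varpi|^{\ell(g)/h}$ for all $z\in\cX_l$ and $g\in G^0$.
\end{lemma}
\begin{proof}
In the universal series $[\varpi](X)$, the coefficients of $X^i$ with $i<q^h$ lie in the maximal ideal of $R_0$. Every point $t$ of $H_z$ therefore satisfies
\[
\val([\varpi]t)\geq\min\{\val(t)+1/l,\ q^h\val(t)\}.
\]
Let $t$ have exact order $\varpi^j$ with $j\geq1$. The valuations of $t,[\varpi]t,\dots,[\varpi^{j-1}]t$ increase. The last one is at most $1$, because the product of the nonzero $\varpi$-torsion points has valuation $1$. So at most $l$ of the $j-1$ steps increase the valuation by $1/l$ or more, and each of the others multiplies it by at least $q^h$. Hence $\val(t)\leq q^{-h(j-1-l)}$.

Let $\psi$ be as in (T3), and let $a$ be minimal with $\Lambda_z\subset\varpi^{-a}\psi^{-1}\Lambda_{gz}$. The exponents of the elementary divisors of $g$ have sum zero, so $a\geq\ell(g)/h$. The map $\varpi^a\psi$ is an isogeny with kernel $E=\varpi^{-a}\psi^{-1}\Lambda_{gz}/\Lambda_z$. By minimality of $a$, the $\fo$-module $E$ is generated by $h-1$ elements, so at most $q^{(h-1)j}$ of its elements are killed by $\varpi^j$. By Weierstrass preparation, the linear coefficient $b$ of the isogeny satisfies
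\[
\val(b)=\sum_{0\neq t\in E}\val(t)\leq\sum_{j\geq1}q^{(h-1)j}q^{-h(j-1-l)}\leq q^{h(l+1)}.
\]
By (T3) we have $\varpi^a\delta(z)=b\,\delta(gz)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:domain}
There are $\rho\in|\Ka^\times|$ with $\rho>1$, compact open subgroups $J_i\subset G^0$ and affinoid subdomains $D_i\subset X_{J_i}$, for $0\leq i\leq h-1$, such that $\Phi$ maps $D_i$ isomorphically onto
\[
W_i^+=\{|x_j|/r_j^\circ\leq\rho\,|x_i|/r_i^\circ\text{ for all }j\}.
\]
Let $\cD_i\subset\cX$ be the preimage of $D_i$. For every $l$ there is a finite set $\Sigma_l\subset G^0$ with $\cX_l\cap\Phi^{-1}(W_i^+)\subset\Sigma_l\cD_i$ for all $i$.
\end{lemma}
\begin{proof}
Since $X_0$ has no boundary, $\Phi:X_0\to\PP$ is \'etale as a morphism of Berkovich spaces. At the points of $D$ it induces isomorphisms of completed residue fields, by (T4). It is therefore a local isomorphism at these points (\cite{Be}, Theorem 3.4.1). Being injective on the compact set $D$, it is an open immersion on a neighbourhood of $D$. The image of this neighbourhood contains $W_0^+$ if $\rho$ is close to $1$. This gives $D_0$, with $J_0=G_0$.

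The matrix of $\Pi$ is given by $(y_0,\dots,y_{h-1})\mapsto(y_{h-1},\varpi y_0,y_1,\dots,y_{h-2})$ (\cite{Sh}, Section 3.1). Up to the common factor $|\varpi|^{1/h}$, it permutes the numbers $|y_j|/r_j^\circ$ cyclically. Hence it permutes the $W_i^+$ cyclically. We obtain the $D_i$ by translating $D_0$ by the powers of a pair $(\Pi,g)$ as in (T2). The $J_i$ are the corresponding conjugates of $G_0$.

By quasi-compactness, all $\cD_i$ lie in some $\cX_{l_0}$. A point $z\in\cX_l$ above $W_i^+$ is of the form $gz'$ with $z'\in\cD_i$, by (T3). As $|\delta(z)|$ is bounded below, Lemma \ref{lem:decay} bounds $\ell(g)$ in terms of $l$. So $g$ lies in one of finitely many cosets modulo $J_i$, and $J_i$ preserves $\cD_i$.
\end{proof}

We fix these data, together with an $l_0$ such that $\cX_{l_0}$ contains all $\cD_i$, and put $\Sigma=\Sigma_{l_0}$.

\subsection{The $\Gamma$-representations $M^s(\pi)$}
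For $\pi\in\Rep(G^0)$, we give $M^s(\pi)=\Hom_{G^0}(\pi,M^s_\infty)$ the coarsest topology for which the evaluations $M^s(\pi)\to M^s_m$ at all $v\in\pi^{G_m}$, $m\geq 0$, are continuous. It is a closed $\Gamma$-stable subspace of a countable product of spaces $M^s_m$, hence an object of $\cF(\Gamma)$. Evaluation at the trivial coset identifies $M^s(\cP_m)$ with $M^s_m$. For a finite set $S\subset\pi$ put
\[
\|f\|_{S,r}=\sup\{|f(v)(z)|_r\mid v\in S,\ z\in\cX_{l_0}\}.
\]
Since $f(v)(gz)=f(g^{-1}v)(z)$, Lemma \ref{lem:domain} shows that the directed family of seminorms $\|\cdot\|_S$ defines the topology of $M^s(\pi)$. For a subspace $N\subset M^s(\pi)$ and a subrepresentation $\sigma\subset\pi$ we write
\[
N^\perp=\bigcap_{f\in N}\ker f,\qquad\sigma^\perp=\{f\in M^s(\pi)\mid f|_\sigma=0\}=M^s(\pi/\sigma).
\]
The first is a subrepresentation of $\pi$, and the second is closed and $\Gamma$-stable.

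The partial derivatives $\partial_i=\partial/\partial x_i$ are differential operators $\cO(s)\to\cO(s-1)$. They lift uniquely along the \'etale maps $\Phi$, and the lifts commute with $G^0$. We obtain continuous maps $x_i:M^s(\pi)\to M^{s+1}(\pi)$ and $\partial_i:M^s(\pi)\to M^{s-1}(\pi)$ which satisfy the relations of the Weyl algebra. In weight $s$ we have
\begin{equation}\label{eq:euler}
\sum_ix_i\partial_i=s,\qquad\sum_i\partial_ix_i=s+h.
\end{equation}
For a word $w=i_1\dots i_n$ in the letters $0,\dots,h-1$, put $|w|=n$, $x_w=x_{i_1}\cdots x_{i_n}$ and $\partial_w=\partial_{i_1}\cdots\partial_{i_n}$. Iterating the second identity gives, in weight $s$,
\begin{equation}\label{eq:split}
\sum_{|w|=n}\partial_wx_w=c_n(s):=(s+h)(s+h+1)\cdots(s+h+n-1).
\end{equation}
If $s>-h$, then $c_n(s)$ divides $(s+h+n-1)!$, and so $|c_n(s)|^{-1}\leq p^{s+h+n}$.

\begin{lemma}\label{lem:operators}\hfill
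\begin{enumerate}[leftmargin=*]
\item[\textup{1.}] For every finite $S\subset\pi$ there is $A_S\geq1$, independent of $s$, such that $\|x_if\|_S\leq\|f\|_S$ and $\|\partial_if\|_S\leq A_S\|f\|_S$ for all $f\in M^s(\pi)$.
\item[\textup{2.}] If $N\subset M^s(\pi)$ is closed and $\Gamma$-stable, then $\partial_w(Pf)\in N$ for all $f\in N$, $P\in V_n$ and $|w|=n$.
\item[\textup{3.}] Let $F\in M^s_m$ be killed by all $\partial_i$. Then $F=0$ if $s\neq0$, and $F\in\Kb_m$ if $s=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The first inequality holds because $r_i^\circ\leq1$. Choose $m$ with $S\subset\pi^{G_m}$. The preimage of $\mathbb{B}_{l_0}$ in $X_m$ is covered by the reduced affinoids $U_j$ on which $|x_j|/r_j^\circ$ is maximal. On $U_j$ we have $|\phi x_j^s|=|\phi|(r_j^\circ)^s$ and
\[
\partial_i(\phi x_j^s)=\big(x_j\partial_i\phi+s\,\partial_i(x_j)\,\phi\big)x_j^{s-1}.
\]
The vector field $x_j\partial_i$ is a bounded operator on $\cO(U_j)$, and the integer $s$ has $p$-adic absolute value at most $1$.

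2. The standard basis of $\fg\otimes_K\Kb=\mathfrak{gl}_h(\Kb)$ acts through the operators $x_i\partial_j$. At level zero this is \cite{Sh}, Lemma 4.1.2. It follows at level $m$ from the Leibniz rule, since derivations extend uniquely along \'etale maps. The $x_i\partial_j$ generate the degree zero part of the Weyl algebra, which contains $\partial_wP$.

3. For $s\neq0$ use \eqref{eq:euler}. For $s=0$ we have $dF=0$, and (T5) applies.
\end{proof}

\section{Sections of large weight}

This section contains the two analytic results on which everything else rests, an approximation theorem and an existence theorem. In the first two subsections, $s\in\mathbb{Z}$ and $\pi\in\Rep(G^0)$ are arbitrary, and $N\subset M^s(\pi)$ is a $\Gamma$-stable subspace which need not be closed.

\subsection{Generation over a fundamental domain}

\begin{lemma}\label{lem:orbit}
Let $z\in\cX$ and $v\in\pi\otimes\Ka$. If $f(v)(z)=0$ for all $f\in N$, then $v\in N^\perp\otimes\Ka$.
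\end{lemma}
\begin{proof}
Choose $m$ and a finite extension $L$ of $\Kb$ such that $v\in\pi^{G_m}\otimes L$ and the image $z_m$ of $z$ lies in $X_m(L)$. Let $f\in N$. Since $N$ is $\Gamma$-stable, the section $F=f(v)$ on $X_{m,L}$ vanishes on the orbit $\Gamma z_m$. We must show that $F=0$.

The map $\Phi$ identifies a neighbourhood $U$ of $z_m$ in $X_{m,L}$ with a small polydisc around $\Phi(z_m)$, on which we trivialize $\cO(s)$. The function
\[
t\longmapsto F\big((\Phi|_U)^{-1}((1+t)\Phi(z_m))\big)
\]
is a convergent power series near the origin of $\mathrm{Mat}_h(L)=B_h\otimes_KL$. By Theorem \ref{thm:sheth}, we have $\gamma z_m\in U$ for $\gamma\in\Gamma$ close to $1$. So this series vanishes on a neighbourhood of $0$ in $B_h$, and is therefore zero. The orbit map $GL_h\to\PP$ is a submersion, so $F$ vanishes near $z_m$, and hence on the connected component of $z_m$. The same applies to each $\gamma z_m$. These points meet all components, by (T5).
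\end{proof}

Fix $i$ and an affinoid subdomain $W\subset W_i^+$. Let $E\subset\pi$ be a finite dimensional $J_i$-stable subspace, and let $J\subset J_i$ be an open normal subgroup which acts trivially on $E$. Let $Y\subset X_J$ be the preimage of $D_i\cap\Phi^{-1}(W)$. It is a finite \'etale Galois covering of $W$ with group $J_i/J$. For $F\in M^k(\pi)$, define
\[
\overline F\in\Hom_{J_i}(E,\cO(Y)),\qquad\overline F(v)=x_i^{-k}F(v)|_Y.
\]

\begin{lemma}\label{lem:generation}
If $E\cap N^\perp=0$, then the finite $\cO(W)$-module $\Hom_{J_i}(E,\cO(Y))$ is generated by the $\overline f$ with $f\in N$.
\end{lemma}
\begin{proof}
For $z\in Y(\Ka)$, the linear forms $v\mapsto\overline f(v)(z)$ span the dual of $E\otimes\Ka$, by Lemma \ref{lem:orbit}. By Nakayama's lemma, the $\overline f$ generate $\Hom_{\Kb}(E,\cO(Y))$ over $\cO(Y)$. Write an equivariant map as $\sum b_j\overline{f_j}$ with $b_j\in\cO(Y)$, and average over $J_i/J$. This replaces the $b_j$ by elements of $\cO(W)$.
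\end{proof}

\subsection{Approximation by polynomial combinations}
We enlarge one entry of the polyradius at a time. In what follows, $C$ denotes a positive constant which may change from line to line. It never depends on $n$ or on $F$.

\begin{lemma}\label{lem:bump}
Fix $i$, and let $r$ be a polyradius such that the polydisc
\[
W=\{|x_j|/r_j\leq|x_i|/r_i\text{ for all }j\}
\]
is contained in $W_i^+$. Let $r'$ be obtained from $r$ by replacing $r_i$ with $\rho r_i$. For every finite $S\subset\pi$ there are $f_1,\dots,f_t\in N$, finite sets $S'\subset\pi$ and $T\subset N^\perp$, and a constant $C$ with the following property. For all $n\geq0$ and $F\in M^{s+n}(\pi)$ there are $P_1,\dots,P_t\in V_n$ with
\[
\|P_j\|_r\leq C\|F\|_{S',r},\qquad
\Big\|F-\sum_jP_jf_j\Big\|_{S,r'}\leq C\max\{\|F\|_{S',r},\ \rho^n\|F\|_{T,r}\}.
\]
\end{lemma}
\begin{proof}
Decompose the $J_i$-representation generated by $\Sigma^{-1}S$ as $E_0\oplus E$, where $E_0$ is its intersection with $N^\perp$ and $E$ is a $J_i$-stable complement. Let $T$ and $S_1$ be bases of $E_0$ and $E$, and put $S'=S\cup S_1$. By Lemma \ref{lem:generation}, there are $f_1,\dots,f_t\in N$ such that the $\overline{f_j}$ generate $\Hom_{J_i}(E,\cO(Y))$. This is a Banach $\cO(W)$-module for the norm $\max_{v\in S_1}\sup_Y|\phi(v)|$.

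On $W$ we have $|x_i|_r=r_i$, so the norm of $\overline F$ is at most $r_i^{-s-n}\|F\|_{S',r}$. By the open mapping theorem, $\overline F=\sum a_j\overline{f_j}$ with $a_j\in\cO(W)$ of supremum norm at most $Cr_i^{-n}\|F\|_{S',r}$. Expand
\[
x_i^na_j=\sum_\alpha a_{j\alpha}x^\alpha,
\]
where $\alpha\in\mathbb{Z}^h$ has sum $n$ and $\alpha_k\geq0$ for $k\neq i$. The bound on $a_j$ says that
\begin{equation}\label{eq:coeff}
|a_{j\alpha}|\,r^\alpha\leq C\|F\|_{S',r}.
\end{equation}
Let $P_j\in V_n$ be the sum of the terms with $\alpha_i\geq0$, and $Q_j$ the sum of the terms with $\alpha_i<0$. The first assertion follows from \eqref{eq:coeff}. Put $F'=F-\sum P_jf_j$. We estimate $|F'(v)(z)|_{r'}$ for $v\in S$ and $z\in\cX_{l_0}$.

Suppose that $\Phi(z)\notin W$. Then $\mu_r=\mu_{r'}$ on the line $\Phi(z)$, so
\[
|F'(v)(z)|_{r'}=|F'(v)(z)|_r\leq C\|F\|_{S',r}.
\]

Suppose that $\Phi(z)\in W$. Write $z=gz'$ with $g\in\Sigma$ and $z'\in\cD_i$, and write $g^{-1}v=v_0+v_1$ with $v_0\in E_0$ and $v_1\in E$. Only finitely many pairs $(v_0,v_1)$ occur. The $f_j$ kill $v_0$, and $z'$ lies above $Y$, so
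\[
F'(v)(z)=F(v_0)(z')+\sum_jQ_j(z')\,f_j(v_1)(z').
\]
Since $\mu_{r'}\leq\mu_r\leq\rho\mu_{r'}$, the first term has $r'$-norm at most $C\rho^n\|F\|_{T,r}$. For the other terms, choose $y$ on the line $\Phi(z)$ with $\mu_{r'}(y)=1$. Then $|y_k|\leq r_k$ for $k\neq i$, whereas $|y_i|/r_i=\mu_r(y)\geq1$. Hence $|y^\alpha|\leq r^\alpha$ for each monomial of $Q_j$. By \eqref{eq:coeff}, we get $|Q_j(z')|_{r'}\leq C\|F\|_{S',r}$.
\end{proof}

\begin{proposition}\label{prop:approx}
For every finite $S\subset\pi$ and every $\eps>0$ there are $f_1,\dots,f_t\in N$, finite sets $S'\subset\pi$ and $T\subset N^\perp$, and a constant $C$ with the following property. For all $n\geq0$ and $F\in M^{s+n}(\pi)$ there are $P_1,\dots,P_t\in V_n$ with
\[
\|P_j\|\leq C\rho^{2n}\|F\|_{S'},\qquad
\Big\|F-\sum_jP_jf_j\Big\|_S\leq C\max\{\eps^n\|F\|_{S'},\ \rho^{2n}\|F\|_T\}.
\]
\end{proposition}
\begin{proof}
Choose an integer $b\geq1$ with $\rho^{-b}\leq\eps$. For $0\leq k\leq bh$ write $k=ah+i$ with $0\leq i<h$, and put
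\[
r^{(k)}=\rho^a\,(\rho r_0^\circ,\dots,\rho r_{i-1}^\circ,r_i^\circ,\dots,r_{h-1}^\circ).
\]
For $k<bh$, Lemma \ref{lem:bump} applies to $i$ and $r=r^{(k)}$, with $r'=r^{(k+1)}$. Put $S_{bh}=S$. Descending on $k$, apply the lemma to the set $S_{k+1}$, and call the resulting data $f_{kj}$, $S_k$ and $T_k$. Put $T=\bigcup_kT_k$ and $S'=S_0\cup T$.

Starting from $F_0=F$, the lemma produces $F_{k+1}=F_k-\sum_jP_{kj}f_{kj}$. All $F_k$ agree with $F$ on $N^\perp$, so $\|F_k\|_{T,r^{(k)}}\leq C\rho^{(a+1)n}\|F\|_T$, where $a=\lfloor k/h\rfloor$. Induction on $k$ gives
\[
\|F_k\|_{S_k,r^{(k)}}\leq C\max\{\|F\|_{S_0},\ \rho^{(a+2)n}\|F\|_T\}.
\]
The same bound holds for $\|P_{kj}\|_{r^{(k)}}$, and $\|P_{kj}\|\leq\rho^{-an}\|P_{kj}\|_{r^{(k)}}$. This proves the first inequality. The second follows from $\|F_{bh}\|_S=\rho^{-b(s+n)}\|F_{bh}\|_{S,r^{(bh)}}$.
\end{proof}

\subsection{Poincar\'e series}
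By a theorem of Bernstein (\cite{BD}, Section 3), the Hecke algebra $\mathcal{H}$ of the pair $(GL_h(K),G_m)$ is a finite module over its centre, and the centre is a finitely generated algebra. These properties descend from $\mathbb{C}$ to $\mathbb{Q}$, so they hold over every field of characteristic zero.

\begin{lemma}\label{lem:growth}
Let $\pi\in\Rep(G^0)$ be finitely generated and $0\neq v_0\in\pi$. There are $m\geq1$, a $G_m$-invariant linear form $\lambda$ on $\pi$ with $\lambda(v_0)\neq0$, and constants $B$ and $C_v$ such that $|\lambda(gv)|\leq C_vB^{\ell(g)}$ for all $v\in\pi$ and $g\in G^0$.
\end{lemma}
\begin{proof}
Choose $m\geq1$ such that $G_m$ fixes $v_0$ and a finite set of generators. Embed $\pi$ in its compact induction $\tilde\pi$ to $GL_h(K)$. Then $\tilde\pi^{G_m}$ is finite over $\mathcal{H}$, hence over its centre $Z$. By Krull's intersection theorem, there is a power $I$ of a maximal ideal of $Z$ such that $v_0$ has nonzero image in $E=\tilde\pi^{G_m}/I\tilde\pi^{G_m}$. The $\mathcal{H}$-module $E$ is finite dimensional. Choose a linear form $\lambda_0$ on $E$ with $\lambda_0(v_0)\neq0$. Put $\lambda(v)=\lambda_0(ev)$, where $e$ is the idempotent of $G_m$.

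We have $(ete)(et'e)=ett'e$ for diagonal matrices $t,t'$ whose entries are powers of $\varpi$ with non-increasing exponents. The Cartan decomposition therefore writes $ege$ as a product of at most $3\ell(g)+2$ factors from a fixed finite subset of $\mathcal{H}$. So the norm of $ege$ on $E$ is at most $CB^{\ell(g)}$ for some $B\geq1$. This proves the estimate for $v\in\pi^{G_m}$. It follows for all $v$, since these vectors generate $\pi$ and $\ell$ is subadditive.
\end{proof}

\begin{proposition}\label{prop:poincare}
If $\pi\in\Rep(G^0)$ is finitely generated and $s\geq0$, then $M^s(\pi)^\perp=0$.
\end{proposition}
\begin{proof}
Let $0\neq v_0\in\pi$, and take $m$, $\lambda$ and $B$ from Lemma \ref{lem:growth}. Choose $n_0\geq s$ with $B|\varpi|^{n_0/h}<1$. For $n\geq n_0$, $\phi\in R_m$ and $v\in\pi$, consider
\[
\theta(v)=\sum_{g\in G^0/G_m}\lambda(g^{-1}v)\,g(\phi\delta^n).
\]
We have $|\phi|\leq1$ everywhere. By Lemma \ref{lem:decay}, the terms tend to zero uniformly on each $\cX_l$. If $G_{m'}$ fixes $v$, then the finite partial sums over $\ell(g)\leq a$ are $G_{m'}$-invariant, and so they converge in $M^n_{m'}$. Reindexing shows that $\theta$ is $G^0$-equivariant. Thus $\theta\in M^n(\pi)$.

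We show that $\theta(v_0)\neq0$ for suitable $n$ and $\phi$. Fix $z\in\cX$. For $g\in G^0/G_m$, let $z_g\in X_m(\Ka)$ be the image of $g^{-1}z$. These points are distinct, by (T3). Put $\lambda_g=\lambda(g^{-1}v_0)$ and $t_g=\delta(g^{-1}z)/\delta(z)\in\Ka^\times$. Then
\begin{equation}\label{eq:value}
\theta(v_0)(z)/\delta(z)^n=\sum_g\lambda_g\,t_g^n\,\phi(z_g).
\end{equation}
Since $t_g\to0$ and $\lambda_1\neq0$, the maximum $b$ of the $|t_g|$ with $\lambda_g\neq0$ is attained on a finite nonempty set $\Delta$ of such cosets. The remaining cosets with $\lambda_g\neq0$ satisfy $|t_g|\leq b'$ for some $b'<b$. By the Chinese remainder theorem, there is $\phi\in R_m\otimes_{\breve{\fo}}\Ka$ which equals $1$ at one of the points $z_g$, $g\in\Delta$, and vanishes at the others. For this $\phi$, the contribution of $\Delta$ to the right side of \eqref{eq:value} has absolute value $cb^n$ with $c>0$. The rest is $O(b'^{\,n})$, because $\phi$ and the $\lambda_gt_g^{n_0}$ are bounded. So the sum is nonzero for large $n$. By linearity, it is then nonzero for some $\phi\in R_m$.

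By Lemma \ref{lem:operators}.3, there is a word $w$ of length $n-s$ with $\partial_w\theta(v_0)\neq0$. The map $\partial_w\theta$ lies in $M^s(\pi)$.
\end{proof}

\section{Closed subrepresentations of the spaces of sections}

We now return from large weight to a fixed weight and prove the main results.

\subsection{The density theorem}
For $s\leq-h$ put
\[
M^s_{\ex}(\pi)=\sum_{|u|=1-h-s}\partial_uM^{1-h}(\pi)\subset M^s(\pi).
\]
This subspace is $\Gamma$-stable, because $\Gamma$ normalizes the span of the $\partial_i$.

\begin{theorem}\label{thm:density}
Let $\pi\in\Rep(G^0)$, let $N\subset M^s(\pi)$ be a closed $\Gamma$-stable subspace, and put $\sigma=N^\perp$. If $s>-h$, then $N=M^s(\pi/\sigma)$. If $s\leq-h$, then $M^s_{\ex}(\pi/\sigma)\subset N\subset M^s(\pi/\sigma)$.
\end{theorem}
\begin{proof}
Put $k=\max\{0,1-h-s\}$. In both cases we have to show that $\partial_uf\in N$ for all $f\in M^{s+k}(\pi/\sigma)$ and $|u|=k$. Let $S\subset\pi$ be finite, and choose $\eps>0$ with $pA_S\eps<1$. For a word $w$ of length $n$, the map $x_wf$ vanishes on $\sigma$. Proposition \ref{prop:approx} therefore gives an element $F_w$ of the span of $V_{n+k}N$ with
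\[
\|x_wf-F_w\|_S\leq C\eps^n\|f\|_{S'}.
\]
By Lemma \ref{lem:operators}.2, the element $y_n=c_n(s+k)^{-1}\sum_{|w|=n}\partial_u\partial_wF_w$ lies in $N$. By \eqref{eq:split} and Lemma \ref{lem:operators}.1,
\[
\|\partial_uf-y_n\|_S\leq C(pA_S\eps)^n\|f\|_{S'}\longrightarrow0.
\]
As $S$ is arbitrary and $N$ is closed, we get $\partial_uf\in N$.
\end{proof}

\subsection{The representations $M^s(\pi)$ with $s\geq0$}

\begin{proposition}\label{prop:injective}
For $s>-h$, the representation $M^s_\infty$ is injective in the category of all smooth representations of $G^0$ over $\Kb$.
\end{proposition}
\begin{proof}
By \eqref{eq:euler}, $M^s_\infty$ is a direct summand of $(M^{s+1}_\infty)^h$, so we may assume $s\geq0$. It suffices to show that $M^s(\pi)\to M^s(\sigma)$ is surjective when $\pi$ is finitely generated and $\sigma\subset\pi$. Indeed, a map defined on a subrepresentation of an arbitrary smooth representation can then be extended over one cyclic subrepresentation at a time, and Zorn's lemma applies.

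Let $N_1\subset M^s(\sigma)$ be the image of $M^s(\pi)$. Proposition \ref{prop:poincare} gives $N_1^\perp=0$, so $N_1$ is dense by Theorem \ref{thm:density}. For $F\in M^k(\pi)$ and finite $S\subset\pi$, let $[F]_S$ be the $\|\cdot\|_S$-distance from $F$ to $M^k(\pi/\sigma)$. Then $[\partial_iF]_S\leq A_S[F]_S$. We claim that for every $S$ there are a finite $T'\subset\sigma$ and a constant $C$ with
\begin{equation}\label{eq:closed}
[f]_S\leq C\|f\|_{T'}\qquad\text{for all }f\in M^s(\pi).
\end{equation}
Granting this, $N_1$ is topologically isomorphic to the Fr\'echet space $M^s(\pi)/\sigma^\perp$. It is then closed in $M^s(\sigma)$, and we are done.

Choose $\eps>0$ with $\eta=pA_S\rho^2\eps<1$. Proposition \ref{prop:poincare}, applied to $\pi/\sigma$, gives $(\sigma^\perp)^\perp=\sigma$. So Proposition \ref{prop:approx} for $N=\sigma^\perp$ yields finite sets $S'\subset\pi$ and $T\subset\sigma$ with
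\begin{equation}\label{eq:a}
[F]_S\leq C\max\{\eps^n\|F\|_{S'},\ \rho^{2n}\|F\|_T\}\qquad\text{for all }F\in M^{s+n}(\pi).
\end{equation}
Now apply Proposition \ref{prop:approx} to $N_1\subset M^s(\sigma)$ and the set $T$, and lift the finitely many resulting elements of $N_1$ to $M^s(\pi)$. Since $N_1^\perp=0$, we obtain a finite $T'\subset\sigma$ with the following property. For each $f\in M^s(\pi)$ and each word $w$ of length $n$ there is $F_w\in M^{s+n}(\pi)$ with
\begin{equation}\label{eq:b}
\|F_w\|_{S\cup S'}\leq C\rho^{2n}\|f\|_{T'},\qquad\|F_w-x_wf\|_T\leq C\eps^n\|f\|_{T'}.
\end{equation}
The constants are independent of $f$ and $w$. We have $F_{wi}-x_iF_w=(F_{wi}-x_{wi}f)-x_i(F_w-x_wf)$. Inserting \eqref{eq:b} in \eqref{eq:a} therefore gives
\[
[F_{wi}-x_iF_w]_S\leq C(\rho^2\eps)^n\|f\|_{T'},\qquad[F_w-x_wf]_S\leq C(\rho^2\eps)^n\|f\|_{S'\cup T'}.
\]
Put $y_n=c_n(s)^{-1}\sum_{|w|=n}\partial_wF_w$. The second estimate and \eqref{eq:split} show that $[y_n-f]_S\to0$. By \eqref{eq:euler},
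\[
y_{n+1}-y_n=c_{n+1}(s)^{-1}\sum_{|w|=n}\sum_i\partial_w\partial_i(F_{wi}-x_iF_w).
\]
So the first estimate gives $[y_{n+1}-y_n]_S\leq C\eta^n\|f\|_{T'}$. Finally, $[y_0]_S\leq C\|f\|_{T'}$ by \eqref{eq:b}. Summing over $n$ proves \eqref{eq:closed}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $s\geq0$, and let $\pi,\pi_1,\pi_2\in\Rep(G^0)$.
\begin{enumerate}[leftmargin=*]
\item[\textup{1.}] For every subrepresentation $\sigma\subset\pi$, the sequence of Fr\'echet spaces
\[
0\longrightarrow M^s(\pi/\sigma)\longrightarrow M^s(\pi)\longrightarrow M^s(\sigma)\longrightarrow0
\]
is exact, hence strict.
\item[\textup{2.}] The maps $\sigma\mapsto\sigma^\perp$ and $N\mapsto N^\perp$ are mutually inverse bijections between the subrepresentations of $\pi$ and the closed $\Gamma$-stable subspaces of $M^s(\pi)$. In particular, $M^s(\pi)$ is nonzero and topologically irreducible if and only if $\pi$ is irreducible.
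\item[\textup{3.}] The map $\Hom_{G^0}(\pi_2,\pi_1)\to\Hom_{\cF(\Gamma)}(M^s(\pi_1),M^s(\pi_2))$ is bijective.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 follows from Proposition \ref{prop:injective}.

Let $0\neq v\in\pi$. Proposition \ref{prop:poincare} gives a map from the subrepresentation generated by $v$ to $M^s_\infty$ which does not kill $v$, and this map extends to $\pi$. So $M^s(\pi)^\perp=0$ for every $\pi$. Applied to $\pi/\sigma$, this gives $\sigma^{\perp\perp}=\sigma$. Theorem \ref{thm:density} gives $N^{\perp\perp}=N$. This proves part 2 and the injectivity in part 3.

Let $u:M^s(\pi_1)\to M^s(\pi_2)$ be a morphism. Its graph is a closed $\Gamma$-stable subspace of $M^s(\pi_1\oplus\pi_2)$, so it equals $M^s(\tau)$ for a quotient $\tau$ of $\pi_1\oplus\pi_2$. Let $\iota_k:\pi_k\to\tau$ be the two natural maps. Then $M^s(\iota_1)$ is the first projection of the graph, which is bijective. By part 1, $M^s$ vanishes on the kernel and the cokernel of $\iota_1$. By part 2, $\iota_1$ is an isomorphism. Hence $u=M^s(\iota_1^{-1}\iota_2)$.
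\end{proof}

Taking $\pi=\cP_m$, we obtain the following.

\begin{corollary}\label{cor:level}
Let $s\geq0$ and $m\geq0$. The map $\sigma\mapsto\sigma^\perp$ is a bijection from the subrepresentations of $\cP_m$ to the closed $\Gamma$-stable subspaces of $M^s_m$. The Hecke algebra of $(G^0,G_m)$ maps isomorphically onto the algebra of continuous $\Gamma$-equivariant endomorphisms of $M^s_m$.
\end{corollary}

As $\Gamma$ is compact, the space $M_{\lf}$ of locally finite vectors of a $\Gamma$-representation $M$ is the sum of its finite dimensional subrepresentations. We recover the computation in \cite{Sh}, Section 4, in a form that will be used below.

\begin{corollary}\label{cor:lf}
For $s\geq0$ we have $(M^s_m)_{\lf}=M^s_m\cap(M^s_\infty)^{SL_h(K)}=\Kb_m\otimes V_s$. For $s<0$ we have $(M^s_\infty)^{SL_h(K)}=0$.
\end{corollary}
\begin{proof}
Let $s\geq0$. The middle space is $M^s(\tau)$, where $\tau=\Kb[(\fo/\varpi^m)^\times]$ is the space of $SL_h(K)$-coinvariants of $\cP_m$. Since $X_m\to\PP_{\Kb_m}$ is \'etale, $\Kb_m\otimes V_s$ embeds in $M^s_m$, and it lies in $M^s(\tau)$ by (T5). Its annihilator in $\tau$ is zero, by the linear independence of field automorphisms. So it equals $M^s(\tau)$. If $N\subset M^s_m$ is finite dimensional and $\Gamma$-stable, then $\dim\cP_m/N^\perp\leq\dim N$ by Lemma \ref{lem:orbit}. The group $SL_h(K)$ acts trivially on every finite dimensional smooth representation, so $N\subset M^s(\tau)$.

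If $s<0$ and $F\in M^s_m$ is fixed by $SL_h(K)$, then $x_0^{-s}F$ and $x_1^{-s}F$ lie in $\Kb_m$. Since $x_1/x_0$ is not locally constant, $F=0$.
\end{proof}

\begin{remark}
If $\pi$ is a representation of $GL_h(K)$, then $B_h^\times$ acts on $M^s(\pi)$ by $bf=(b,g)\circ f\circ g^{-1}$, for any $g$ as in (T2). We have $b(\sigma^\perp)=(g\sigma)^\perp$ and $bM^s(u)b^{-1}=M^s(gug^{-1})$. So Theorem \ref{thm:main} also holds for the pair $(GL_h(K),B_h^\times)$. Its proof does not pass to dual spaces, and remains valid after base change of the tower to a complete extension of $\Kb$. By Serre duality, the dual of the representation $\tau_c$ of \cite{LSW} has the form $M^0(\pi)$, with $\pi$ irreducible over $\mathbb{C}_p$. This dual is therefore topologically irreducible, and its continuous equivariant endomorphisms are scalars.
\end{remark}

\subsection{The representations $M^s(\pi)$ with $s<0$}
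The next lemma uses that $H^*_{\mathrm{dR}}(X_m)$ is finite dimensional. Indeed, the regular ring $R_m$ is the completion of an $\breve{\fo}$-scheme of finite type at a closed point (\cite{St1}, Section 2.3). So $X_m$ is the complement of a quasi-compact open subset in a smooth affinoid dagger space, and such complements have finite dimensional de Rham cohomology by \cite{GK}.

\begin{lemma}\label{lem:exact}
If $\pi$ is finitely generated and $s\leq-h$, then $M^s_{\ex}(\pi)$ is closed and of finite codimension in $M^s(\pi)$.
\end{lemma}
\begin{proof}
By the open mapping theorem, closedness follows from finite codimension. For $s<-h$ we have $M^s(\pi)=\sum_i\partial_iM^{s+1}(\pi)$ by \eqref{eq:euler}. So we may assume $s=-h$.

Consider the complex $L^j=\bigwedge^jV_1\otimes M^{-j}_\infty$, $0\leq j\leq h$, with differential $\sum_i(x_i\wedge\cdot)\otimes\partial_i$. The Euler sequences $0\to\Omega^j\to\bigwedge^jV_1\otimes\cO(-j)\to\Omega^{j-1}\to0$ show that $(L^\bullet)^{G_m}$ is an extension of a shift of the de Rham complex of the Stein space $X_m$ by that complex itself. Hence the $H^j(L^\bullet)$ are admissible representations of $G^0$.

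Finitely generated smooth representations are noetherian (\cite{BD}, Section 3; one passes to $G^0$ and $\Kb$ by compact induction and an embedding $\Kb\subset\mathbb{C}$). So $\pi$ has a resolution by finite sums of the projective objects $\cP_m$. All $\Ext^i(\pi,H^j(L^\bullet))$ are therefore finite dimensional. Let $I^j\subset Z^j\subset L^j$ be the coboundaries and cocycles. We have exact sequences
\[
0\to I^j\to Z^j\to H^j(L^\bullet)\to0,\qquad0\to Z^j\to L^j\to I^{j+1}\to0.
\]
Here $I^0=0$, and $L^j$ is injective for $j<h$ by Proposition \ref{prop:injective}. By induction on $j$, the spaces $\Ext^i(\pi,Z^j)$ are finite dimensional for $i>0$ and $j<h$. So both maps
\[
\Hom_{G^0}(\pi,L^{h-1})\longrightarrow\Hom_{G^0}(\pi,I^h)\longrightarrow\Hom_{G^0}(\pi,L^h)=M^{-h}(\pi)
\]
have finite dimensional cokernel. The image of the composite is $M^{-h}_{\ex}(\pi)$.
\end{proof}

Call a subrepresentation $\sigma\subset\pi$ \emph{saturated} if $(\pi/\sigma)^{SL_h(K)}=0$.

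\begin{theorem}\label{thm:negative}
Let $s<0$ and $\pi\in\Rep(G^0)$.
\begin{enumerate}[leftmargin=*]
\item[\textup{1.}] We have $M^s(\pi)^\perp=\pi^{SL_h(K)}$.
\item[\textup{2.}] If $s>-h$, then $\sigma\mapsto\sigma^\perp$ is a bijection from the saturated subrepresentations of $\pi$ to the closed $\Gamma$-stable subspaces of $M^s(\pi)$.
\item[\textup{3.}] Let $s\leq-h$, and let $\pi$ be finitely generated, for instance $\pi=\cP_m$. A $\Gamma$-stable subspace $N\subset M^s(\pi)$ is closed if and only if
\[
M^s_{\ex}(\pi/\sigma)\subset N\subset M^s(\pi/\sigma)
\]
for a saturated $\sigma$. In this case $\sigma=N^\perp$, and both inclusions have finite codimension.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{cor:lf}, every subrepresentation of the form $N^\perp$ is saturated, and in particular contains $\pi^{SL_h(K)}$. Suppose that $gv\neq v$ for some $g\in SL_h(K)$. By Theorem \ref{thm:main}, there is $f\in M^0(\pi)$ with $f(gv-v)\neq0$. Then $f(v)$ lies in no $\Kb_m$. By Lemma \ref{lem:operators}.3, we have $\partial_wf(v)\neq0$ for some word $w$ of length $-s$. This proves part 1. If $s\leq-h$, then $\partial_wf\in M^s_{\ex}(\pi)$, so also $M^s_{\ex}(\pi)^\perp=\pi^{SL_h(K)}$. Applying these equalities to $\pi/\sigma$, we obtain parts 2 and 3 from Theorem \ref{thm:density} and Lemma \ref{lem:exact}.
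\end{proof}

\begin{remark}
The additional subspaces in part 3 do occur. The quotient of $M^{-h}_m$ by $M^{-h}_{\ex}(\cP_m)$ is $H^{h-1}_{\mathrm{dR}}(X_m)$ as a vector space. For $h=2$ and $m\geq1$ it is nonzero, because $X_m$ is finite \'etale over the space of Iwahori level, which is an annulus.
\end{remark}

\section{Other equivariant vector bundles}

Let $\cG$ be a $\Gamma$-equivariant vector bundle on $\PP$. We impose no continuity condition on the action. Put $M_m(\cG)=H^0(X_m,\Phi^*\cG)$ and $M_\infty(\cG)=\bigcup_mM_m(\cG)$. Since $X_m$ is Stein, $\cG\mapsto M_m(\cG)$ is an exact functor to nuclear Fr\'echet spaces. The action of $G^0$ on $M_\infty(\cG)$ is defined for any bundle $\cG$, and is functorial for all morphisms of bundles.

\subsection{Homogeneous bundles of dominant weight}

\begin{theorem}\label{thm:dominant}
Let $\cG$ be an irreducible $GL_h$-homogeneous bundle on $\PP$ with $H^0(\PP,\cG)\neq0$. Then Theorem \ref{thm:main} holds for the functor $\pi\mapsto\Hom_{G^0}(\pi,M_\infty(\cG))$.
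\end{theorem}
\begin{proof}
By the Borel-Weil theorem, $V=H^0(\PP,\cG)$ is an irreducible algebraic representation. Let $\chi$ be its infinitesimal character, and $\chi_0$ that of the trivial representation. Let $\cF_\chi$ be the full subcategory of objects of $\cF(\Gamma)$ killed by a power of $\ker\chi$, and define $\cF_{\chi_0}$ likewise. Consider the translation functors
\[
\Theta(M)=(M\otimes V)_\chi,\qquad\Theta'(M')=(M'\otimes V^*)_{\chi_0}
\]
between $\cF_{\chi_0}$ and $\cF_\chi$. The subscripts denote generalized eigenspaces for the centre of $U(\mathfrak{gl}_h)$. The centre acts on these tensor products through finite dimensional quotients. So the projections are given by central elements, and are continuous and $\Gamma$-equivariant.

Both characters are regular and integral. Hence, on abstract $\mathfrak{gl}_h$-modules, $\Theta$ and $\Theta'$ are adjoint equivalences (\cite{BG}, Section 4). The unit and counit are composed of the projections and of the evaluation and coevaluation maps of $V$. They are thus continuous $\Gamma$-equivariant bijections, hence isomorphisms in $\cF(\Gamma)$. Both functors preserve strict exact sequences, so they preserve lattices of closed subrepresentations.

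The bundle $\cO\otimes V$ is filtered with irreducible homogeneous quotients. The centre acts on each quotient through a character, and $\cG$ is the only one with character $\chi$. These are identities of differential operators, so they persist under \'etale pullback. Therefore $\Theta(M^0_m)=M_m(\cG)$, compatibly with $G^0$. It follows that $\Hom_{G^0}(\pi,M_\infty(\cG))=\Theta(M^0(\pi))$, and Theorem \ref{thm:main} for $s=0$ applies.
\end{proof}

\subsection{Local analyticity and locally finite vectors}
Twisting $\cO$ by a character which is not locally $K$-analytic shows that local analyticity needs a condition on $\cG$. The condition below holds for all homogeneous bundles. The proof is a formal reduction to line bundles.

\begin{theorem}\label{thm:bundles}
Let $\cG$ be a $\Gamma$-equivariant vector bundle on $\PP$, and let $m\geq0$.
\begin{enumerate}[leftmargin=*]
\item[\textup{1.}] Let $n\geq0$ be such that $\cG(n)$ is generated by its global sections. Then $M_m(\cG)'_b$ is locally $K$-analytic if and only if the finite dimensional representation $H^0(\PP,\cG(n))$ is.
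\item[\textup{2.}] In all cases, $M_m(\cG)_{\lf}=\Kb_m\otimes_{\Kb}H^0(\PP,\cG)$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Put $E=H^0(\PP,\cG(n))$. Then $M_m(\cG)$ is a quotient of $E\otimes M^{-n}_m$, which gives one implication by Theorem \ref{thm:sheth}. Conversely, $E$ is a subrepresentation of $M_m(\cG(n))$, which is a quotient of $V_n\otimes M_m(\cG)$.

2. Every equivariant bundle $\mathcal{E}$ is an equivariant quotient of $H^0(\PP,\mathcal{E}(a))\otimes\cO(-a)$ for large $a$. Apply this to the dual of $\cG$, then to the kernel, and dualize. We obtain an equivariant exact sequence
\[
0\longrightarrow\cG\longrightarrow E_0\otimes\cO(a)\longrightarrow E_1\otimes\cO(b)
\]
with $a,b\geq0$ and finite dimensional representations $E_0,E_1$. Taking locally finite vectors is left exact and commutes with tensoring by $E_i$ (\cite{Sh}, Lemma 4.2.4). By Corollary \ref{cor:lf}, $M_m(\cG)_{\lf}$ is the kernel of $\Kb_m\otimes E_0\otimes V_a\to\Kb_m\otimes E_1\otimes V_b$. This kernel is $\Kb_m\otimes H^0(\PP,\cG)$.
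\end{proof}

\subsection{Failure of admissibility}
We recall the following from \cite{ST2}, Sections 3, 5 and 6. The algebra $D(\Gamma)$ is a projective limit of noetherian Banach algebras $\mathcal{A}_k$ which are flat over it. If $M\in\cF(\Gamma)$ is dual to an admissible representation, then $M$ is the topological projective limit of the finitely generated $\mathcal{A}_k$-modules $\mathcal{A}_k\otimes_{D(\Gamma)}M$.

\begin{theorem}\label{thm:nonadm}
Let $\cG\neq0$ satisfy the condition in part 1 of Theorem \ref{thm:bundles}, and let $m\geq0$. Then the locally analytic representation $M_m(\cG)'_b$ is not admissible. In particular, $(M^s_m)'_b$ is not admissible for any $s\in\mathbb{Z}$.
\end{theorem}
\begin{proof}
Let $t=\mathrm{diag}(\varpi,1,\dots,1,\varpi^{-1})$, and let $\mathsf{T}=\sum_{g\in G_0tG_0/G_0}g$ be its Hecke operator. It acts continuously on $M_0(\cG)$ and commutes with $\Gamma$. We first show that it has infinitely many eigenvalues there.

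Let $\pi$ be the restriction to $G^0$ of the unnormalized principal series attached to unramified characters $\chi_1,\dots,\chi_h:K^\times\to\Kb^\times$. Let $v$ be its spherical vector. Then $\mathsf{T}v=\beta v$, where $\beta$ is a Laurent polynomial in the $\chi_i(\varpi)$ with nonnegative integer coefficients. It is not constant, because the coset $tG_0$ contributes $\chi_1(\varpi)/\chi_h(\varpi)$. So $\beta$ takes infinitely many values. If $\beta\neq\#(G_0tG_0/G_0)$, then $v$ is not fixed by $SL_h(K)$. Choose $s<0$ and a nonzero morphism of bundles $\cO(s)\to\cG$. It induces an injective $G^0$-equivariant map $M^s_\infty\to M_\infty(\cG)$. By Theorem \ref{thm:negative}, there is $f\in M^s(\pi)$ with $f(v)\neq0$. So the eigenspace $N_\beta\subset M_0(\cG)$ is nonzero.

The $N_\beta$ are closed and $\Gamma$-stable. Thus $M=M_m(\cG)$ contains an infinite direct sum $\bigoplus_\beta N_\beta$ of nonzero $D(\Gamma)$-submodules. Suppose that $M'_b$ is admissible. As $X_m$ is smooth and connected, restriction to a nonempty affinoid subdomain is injective, so $M$ has a continuous norm. Hence $M\to\mathcal{A}_k\otimes_{D(\Gamma)}M$ is injective for some $k$. Then every $\mathcal{A}_k\otimes_{D(\Gamma)}N_\beta$ is nonzero. By flatness, their direct sum embeds in $\mathcal{A}_k\otimes_{D(\Gamma)}M$. This is impossible in a noetherian module.
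\end{proof}

\end{document}
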